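# One measurement determines the doping profile in the stationary Vlasov–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Li and Sun recovered a Lipschitz doping profile in a strictly convex device from infinitely many beams with speeds tending to infinity. We show that one inflow suffices. The outflow produced by a single drifting Maxwellian determines a rough doping profile, with no convexity or smallness assumption. In a uniformly convex device, under an a priori bound, the inflow can be smooth and compactly supported, the outflow is needed at only one speed, and the recovery is Hölder stable. The main new step is that one scalar component of the classical scattering relation determines all of it.

## 1. Introduction

Let $\Omega\subset B(0,R)\subset\mathbb R^d$, $d\ge2$, be a Lipschitz domain whose boundary is $C^1$ outside a closed set of surface measure zero. Let $\nu$ be the outer normal and $\Gamma_\pm=\{(x,v)\in\partial\Omega\times\mathbb R^d:\pm v\cdot\nu>0\}$. We consider
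$$
X_\phi f:=v\cdot\nabla_xf+\nabla\phi\cdot\nabla_vf=0,\qquad -\Delta\phi=N-\rho_f,\qquad \phi|_{\partial\Omega}=0,\qquad f|_{\Gamma_-}=\psi, \tag{1}
$$
where $\rho_f=\int f\,dv$. The problem is to find the doping profile $N$ from the outflow $f|_{\Gamma_+}$.

### Previous results

Lai, Li and Sun [LLS] proved uniqueness for $N\in W^{1,\infty}$ and strictly convex $C^2$ domains. Their data are the outflows of all *beams* at all $(x_0,p_0)\in\Gamma_-$ with $|p_0|$ large. A beam at $(x_0,p_0)$ is an inflow satisfying
$$
0\le\psi\le1,\qquad \operatorname{Lip}\psi\le c_0'|p_0|,\qquad \operatorname{supp}\psi\subset B(x_0,c_0/|p_0|)\times B(p_0,c_0/|p_0|).
$$
Their proof follows Novikov's high-energy asymptotics [No]. I know of no later improvement of this theorem.

For the Newton equation without a self-consistent field, the *complete* scattering relation at one large energy determines a $C^2$ potential [GN, No, J]. These results rest on conformal boundary rigidity [MR, C]. For smooth potentials, large energy can be replaced by simplicity of the Jacobi metric [MT] or, if $d\ge3$, by a convex foliation [SUV]; see also [Ni]. The scattering relation has $2d-2$ components, whereas a single solution of (1) transports one scalar.

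Results with finitely many measurements are known for time-dependent linear transport with prescribed interior initial data [GY, LL]. They do not apply to (1).

### Solutions

Let $\phi\in W^{2,1}(\Omega)\cap W^{1,1}_0(\Omega)$. Call $f\in L^\infty(\Omega\times\mathbb R^d)$ *invariant* if it has a bounded trace, also written $f$, such that
$$
\int_{\Omega\times\mathbb R^d}f\,X_\phi\chi=\int_{\partial\Omega\times\mathbb R^d}f\chi\;v\cdot\nu\qquad\text{for all }\chi\in C_c^1(\mathbb R^{2d}). \tag{2}
$$
A *solution* of (1) is such a pair $(f,\phi)$ with $f\ge0$, inflow $\psi$ and $\rho_f\in L^1$, satisfying the Poisson equation.

The solution is *minimal* if $f\le f'$ for every nonnegative invariant $f'$ with the same potential and inflow. For smooth $\phi$, this means that $f$ vanishes on trajectories that do not come from the boundary. This is the convention of [LLS], and some such convention is necessary (Section 7). Proposition 3 gives existence of minimal solutions. We never need their uniqueness.

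### New results

Write $\mathbb S=S^{d-1}$ and $\partial_\pm=\{(x,\theta)\in\partial\Omega\times\mathbb S:\pm\theta\cdot\nu\ge0\}$. Let $dA$ be surface measure on $\partial\Omega$, and put $d\mu=|\theta\cdot\nu|\,dA\,d\theta$. Fix a unit vector $u$ and a bounded Borel function $\Psi\ge0$ on $[0,\infty)\times[-1,1]$, and set
$$
\psi_0(v)=\Psi\big(|v|,\,u\cdot v/|v|\big).
$$
The model example is a drifting Maxwellian $e^{-|v-cu|^2/2T}$ with $c>0$, possibly multiplied by a cutoff in $|v|$.

**Theorem A (one measurement, rough profiles).** Let $K\subset(0,\infty)$ be a Borel set with $|K\cap(L,\infty)|>0$ for every $L$. Suppose that $\Psi(k,\cdot)$ is positive and strictly increasing for $k\in K$. Let $\psi=\mathbf 1_O\psi_0$, where either

1. $O=\{v/|v|\in U\}$ for a nonempty open $U\subset\mathbb S$, for example $U=\mathbb S$; or
2. $\Omega$ is strictly convex and $O=\{x\in\Sigma\}$ for a nonempty open $\Sigma\subset\partial\Omega$.

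Let $(f_j,\phi_j)$, $j=1,2$, solve (1) with this inflow and with profiles $N_j\in L^1(\Omega)$. If $f_1=f_2$ a.e. on $\Gamma_+\cap\{|v|\in K\}$, then $\phi_1=\phi_2$. If both solutions are minimal, then $N_1=N_2$.

The proof gives an explicit formula for the X-ray transform of $u\cdot\nabla\phi$. It also gives the theorem of [LLS] under weaker hypotheses.

**Corollary.** Let $\Omega$ be $C^{1,1}$, not necessarily convex, and let $N_1,N_2\in L^p$ with $p>d$. Suppose that for every $(x_0,\theta)$ with $\theta\cdot\nu(x_0)<0$, all sufficiently large $k$, and every beam at $(x_0,k\theta)$, the two profiles have minimal solutions with equal outflow. Then $N_1=N_2$.

Let $G=(-\Delta)^{-1}$ with Dirichlet condition, and define
$$
\|N\|_*=\|N\|_\infty\quad(d=2),\qquad \|N\|_*=\|N\|_\infty+\|D^2GN\|_\infty\quad(d\ge3).
$$
In a smooth domain this norm is finite for every Hölder continuous $N$. In the plane it allows arbitrary discontinuities.

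**Theorem B (one measurement, one speed, stability).** Let $\Omega$ be smooth and convex, with positive principal curvatures. There is $C_\Omega$ with the following property. Let $M>0$ and $\Psi\in C^1$. Suppose that $\psi^*(k)=\|\Psi(k,\cdot)\|_{C^1}$ is bounded, that
$$
\int_{\mathbb R^d}\psi^*(|v|)\,dv\le M,\qquad\text{and}\qquad \psi^*(k)=0\ \text{ for }k<C_\Omega\sqrt M .
$$
If $\|N\|_*\le M$, then (1) with $\psi=\psi_0$ has a minimal solution, and every minimal solution is continuous up to the boundary.

Fix one speed $k$ with $\partial_s\Psi(k,s)\ge c_1>0$ for all $s\in[-1,1]$. Let $(f_j,\phi_j)$ be minimal solutions for profiles with $\|N_j\|_*\le M$, and put
$$
\varepsilon=\int_{\partial_+}|f_1-f_2|(x,k\theta)\,dA\,d\theta .
$$
Then, with $\alpha=1/(40(d+3))$ and $C=C(\Omega,M,k,c_1)$,
$$
\|\phi_1-\phi_2\|_{L^2}\le C\varepsilon^{1/10},\qquad \|N_1-N_2\|_{H^{-1}}\le C\varepsilon^{\alpha}.
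$$
If also $\|N_j\|_{W^{1,\infty}}\le M$, then $\|N_1-N_2\|_\infty\le C\varepsilon^{2\alpha/(d+4)}$.

One inflow serves the whole class of profiles, and it can be supported in an arbitrarily thin shell around $|v|=k$. No limit in speed, beam width or amplitude is taken. For $d=2$ the order $\sqrt M$ of the speed threshold is optimal (Section 7).

The mechanism behind Theorem B does not need high energy.

**Theorem C.** Let $\Omega$ be as in Theorem B, and let $\phi_1,\phi_2\in C^\infty(\overline\Omega)$ vanish on $\partial\Omega$. Suppose that $(k^2+2\phi_j)\,dx^2$ are nontrapping Riemannian metrics with strictly convex boundary. Conjugate points are allowed. If $\Psi(k,\cdot)$ is injective and the outflows of $\psi_0$, computed along characteristics, agree at speed $k$, then the two scattering relations at speed $k$ agree.

## 2. The forward problem

Put $H=|v|^2/2-\phi$ and $\kappa=\sqrt{(2H)_+}$. Thus $\kappa$ is the speed that a particle has at the boundary. On $\{\kappa>0\}$ we use the coordinates $k=\kappa$ and $\theta=v/|v|$, in which
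$$
v=k\,n_k(x)\theta,\qquad n_k=(1+2\phi/k^2)^{1/2},\qquad dv=k^{d-1}n_k^{d-2}\,dk\,d\theta. \tag{3}
$$

The first lemma is a form of the renormalization and trace theory of [DL, Mi].

**Lemma 1.** If $f$ is invariant and $B$ is a bounded Borel function, then $B(f,H)$ is invariant, with trace $B(f,|v|^2/2)$.

*Proof.* Take a smooth partition of unity $\zeta_i(x)$ on $\overline\Omega$. Take mollifiers $m_{i,\delta}(x,v)$, supported in cones in $x$, such that convolution at points of $\overline\Omega$ near $\operatorname{supp}\zeta_i$ uses only points of $\Omega$. Put $f_\delta=\sum_i\zeta_i\,(f*m_{i,\delta})$.

These functions are smooth up to the boundary, uniformly bounded, and converge to $f$ locally in $L^1$. The commutator lemma [DL, Lemma II.1] says that the commutator of mollification with a $W^{1,1}_{\rm loc}$ vector field, applied to a bounded function, tends to zero in $L^1_{\rm loc}$. Since $\nabla\phi$ has a $W^{1,1}$ extension and $\sum_i\nabla\zeta_i=0$, we get $X_\phi f_\delta\to0$ in $L^1_{\rm loc}(\overline\Omega\times\mathbb R^d)$.

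Apply Green's formula to $(f_\delta-f_{\delta'})^2$, with a nonnegative test function supported where $v\cdot\nu$ has a fixed sign. Almost every boundary point has such a neighbourhood. Hence the boundary values of $f_\delta$ converge locally in $L^1$, and by (2) their limit is the trace of $f$. Passing to the limit in Green's formula for $f_\delta^m$ shows that $f^m$ is invariant, with the expected trace. Polarizing the case $m=2$ shows that invariant functions form an algebra.

For $b\in C^1_c(\mathbb R)$, the function $b(H)$ is invariant by the Sobolev chain rule. Finally, (2) is preserved by bounded pointwise limits of $B$, so the monotone class theorem completes the proof. ∎

**Lemma 2.** Let $\Omega$ be $C^{1,1}$, let also $\phi\in C^1(\overline\Omega)$, and let $k_*^2>2\|\phi\|_\infty+R\|\nabla\phi\|_\infty$. For each bounded inflow $\psi$ vanishing on $\{|v|<k_*\}$, there is exactly one invariant function $T_\phi\psi$ with inflow $\psi$ that vanishes on $\{\kappa<k_*\}$. Moreover:

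- If $0\le\psi\le\psi^*(|v|)$, then $T_\phi\psi$ is minimal and $0\le T_\phi\psi\le\psi^*(\kappa)$.
- If $\phi_m\to\phi$ in $C^1$ and $\psi_m\to\psi$ weak-\*, with the same $k_*$, then $T_{\phi_m}\psi_m\to T_\phi\psi$ weak-\*, together with the traces.

*Proof.* For smooth fields, characteristics give a weak solution bounded by $\|\psi\|_\infty$; see [B]. Approximate $\nabla\phi$ uniformly, take a weak-\* limit, and multiply it by $\mathbf 1_{\kappa\ge k_*}$. This proves existence.

For uniqueness, suppose that $f$ has zero inflow and vanishes on $\{\kappa<k_*\}$. Let $F=f^2\mathbf 1_{\kappa\le L}$. On its support, $|v|^2>R\|\nabla\phi\|_\infty$. Use (2) for $F$, with $\chi=R-x\cdot v/|v|$ near this support. There
$$X_\phi\chi\le-|v|+R|\nabla\phi|/|v|<0,$$
while the right side of (2) is nonnegative. So $F=0$ for every $L$.

If $f'\ge0$ is invariant with inflow $\psi$, then $f'\ge\mathbf 1_{\kappa\ge k_*}f'=T_\phi\psi$. The bounds follow by applying uniqueness to $\min((T_\phi\psi)_+,\psi^*(\kappa))$. Uniqueness also identifies every weak-\* limit in the last assertion. ∎

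**Proposition 3.** Let $\Omega$ be $C^{1,1}$ and $p>d$. There is $C_0=C_0(\Omega,p)$ such that the following holds. Suppose that $\|N\|_p\le M$ and $0\le\psi\le\psi^*(|v|)$, where $\psi^*$ is bounded, vanishes on $[0,C_0\sqrt M)$, and satisfies $\int\psi^*(|v|)\,dv\le M$. Then a minimal solution exists, and every minimal solution satisfies
$$
\|\rho_f\|_\infty\le2^d\int\psi^*(|v|)\,dv,\qquad f=T_\phi\psi .
$$

*Proof.* The operator $G:L^p\to W^{2,p}$ is bounded, and it is compact into $C^1(\overline\Omega)$.

A minimal solution satisfies $f\le\psi^*(\kappa)$, by comparison with $\min(f,\psi^*(\kappa))$. By the maximum principle, $\phi\le GN\le CM$. For large $C_0$ we thus have $n_k\le2$ whenever $k\ge C_0\sqrt M$, and (3) gives the bound on $\rho_f$. Then $\|\phi\|_{C^1}\le CM$. So Lemma 2 applies with $k_*=C_0\sqrt M$, and $f=T_\phi\psi$.

By the same bounds, the map $\rho\mapsto\int T_{G(N-\rho)}\psi\,dv$ preserves $\{0\le\rho\le2^dM\}$. This set is convex, weak-\* compact and metrizable. The map is weak-\* continuous, by compactness of $G$, Lemma 2, and the uniform tail bound from (3). The Schauder–Tychonoff theorem gives a fixed point. ∎

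## 3. Proof of Theorem A

Let $P_\theta$ be the orthogonal projection onto $\theta^\perp$. Let $\mathcal L=\{(y,\theta):\theta\in\mathbb S,\ y\perp\theta\}$ be the space of oriented lines, with measure $d\ell=dy\,d\theta$. We regard a function on $\mathcal L$ as a function of $(x,\theta)$ through $y=P_\theta x$.

The Borel function
$$
s(k,t)=-1+\int_{-1}^1\mathbf 1_{\{\Psi(k,\sigma)<t\}}\,d\sigma
$$
is bounded by $1$, and it inverts $\Psi(k,\cdot)$ when $k\in K$.

**Proposition 4.** Let $\Psi$ and $K$ be as in Theorem A. Let $O\subset\Gamma_-$ and $\mathcal G\subset\mathcal L$ be Borel sets such that $\mathbf 1_O(x,k\theta)\to\mathbf 1_{\mathcal G}$ a.e. on $\partial_-$ as $k\to\infty$. Let $f$ be invariant with inflow $\mathbf 1_O\psi_0$, and put
$$a=\mathbf 1_{\{f>0\}},\qquad g=s(\kappa,f).$$
Then, as $k\to\infty$ in $K$ outside a null set, for every $b\in C_c^\infty(\mathcal L)$,
$$
k^2\int_{\partial_+}a(x,k\theta)\big(g(x,k\theta)-u\cdot\theta\big)\,b\,d\mu\ \longrightarrow\ -\int_{\mathcal G}b(\ell)\int_{\ell\cap\Omega}u\cdot\nabla\phi\,ds\,d\ell . \tag{4}
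$$

*Proof.* **Step 1: restriction to one energy.** By Lemma 1, each $F\in\{1,a,ag,ag^2\}$ is invariant, and so is its product with any bounded Borel function of $\kappa$. Insert these products in (2) and use (3). For each test function this gives an identity for a.e. $k$. A countable dense family of test functions makes the exceptional set independent of the test function.

After the substitution $v=kw$, the identity reads
$$
\int_{\partial\Omega\times\mathbb S}F(x,k\theta)\chi(x,\theta)\,\theta\cdot\nu\,dA\,d\theta
=\Big\langle F\,\big(w\cdot\nabla_x\chi+k^{-2}\nabla\phi\cdot\nabla_w\chi\big)\Big\rangle_k . \tag{5}
$$
It holds for all $C^1$ functions $\chi(x,w)$ supported in $\frac12\le|w|\le2$. Here $\langle\cdot\rangle_k$ denotes integration over $\{k^2+2\phi>0\}\times\mathbb S$ against $n_k^{d-2}\,dx\,d\theta$, with $w=n_k(x)\theta$ and $F=F(x,kw)$.

For a.e. $k\in K$ we also have, a.e. on $\partial_-$,
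$$
a=\mathbf 1_O,\qquad a(g-u\cdot\theta)=0. \tag{6}
$$

**Step 2: the interior limit.** Fix a smooth $\zeta(|w|)\ge0$ supported in $[\frac12,2]$ and equal to $1$ near $1$. Functions of the line through $x$ with direction $\theta=w/|w|$ are annihilated by $w\cdot\nabla_x$. The function $\chi_0=(R-x\cdot\theta)\zeta/|w|$ is nonnegative on $\overline\Omega$ and satisfies $w\cdot\nabla_x\chi_0=-\zeta$.

Let $Q$ be either $a(g-u\cdot\theta)^2$ or $(a-\beta)^2$, where $\beta\in C_c^\infty(\mathcal L)$. Each term in the expansion of $Q$ is one of the functions $F$ times a smooth function of the line. Apply (5) term by term, with the extra factor $\chi_0$, and discard the nonnegative outgoing contribution. This gives
$$
\langle Q\zeta\rangle_k\le2R\int_{\partial_-}Q\,d\mu+C_\beta k^{-2}\|\nabla\phi\|_{L^1}.
$$

Since $n_k\to1$ a.e., the first choice of $Q$ and (6) show that $a(g-u\cdot w)\to0$ in measure on $\Omega\times\mathbb S$. In the second choice, take $\beta$ arbitrarily close to $\mathbf 1_{\mathcal G}$ in both $L^2(\partial_-,\mu)$ and $L^2(\Omega\times\mathbb S)$. This is possible because both measures push forward to finite Borel measures on $\mathcal L$. We conclude that $a\to\mathbf 1_{\mathcal G}$ in measure.

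**Step 3: the formula.** Apply (5) to $(F,\chi)=(ag,\,b\zeta)$ and to $(a,\,b\zeta\,u\cdot w)$, and subtract. By (6), the left side of (4) equals
$$
\big\langle a(g-u\cdot w)\,\nabla\phi\cdot\nabla_w(b\zeta)\big\rangle_k-\big\langle ab\zeta\,u\cdot\nabla\phi\big\rangle_k .
$$
Both integrands are dominated by $C|\nabla\phi|$. By Step 2, the limit is $-\int_{\Omega\times\mathbb S}\mathbf 1_{\mathcal G}\,b\,u\cdot\nabla\phi$. This is the right side of (4), by Fubini's theorem. ∎

*Proof of Theorem A.* The left side of (4) is determined by the data. Hence $h=\mathbf 1_\Omega\,u\cdot\nabla(\phi_1-\phi_2)$ integrates to zero over a.e. line of $\mathcal G$.

In case 1, $\mathcal G$ consists of the lines with direction in $U$. By the Fourier slice theorem, $\hat h=0$ on $\bigcup_{\theta\in U}\theta^\perp$, which has nonempty interior. Since $\hat h$ is entire, $h=0$.

In case 2, $\mathcal G$ consists of the lines entering through $\Sigma$. Fix $x_0\in\Sigma$. If a ray from $z\notin\overline\Omega$ enters $\Omega$ at $x$, then $(z-x)\cdot e\ge0$ for an outer supporting unit normal $e$ at $x$. By compactness and strict convexity, this forces $x\to x_0$ as $z\to x_0$. So there is a ball $B$, with closure disjoint from $\overline\Omega$, such that every ray from $B$ that meets $\Omega$ enters through $\Sigma$.

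Thus $h$ integrates to zero over a.e. line meeting $B$. A function in $C_c^\infty(\mathbb R^d)$ that vanishes on a ball, and integrates to zero over all lines meeting that ball, is zero [IM]. Applying this to mollifications of $h$, with a smaller ball, gives $h=0$.

In both cases, the zero extension of $\phi_1-\phi_2$ is a compactly supported $W^{1,1}$ function with zero derivative in direction $u$. So $\phi_1=\phi_2$. Minimal solutions with the same potential and inflow coincide, and then $N_1=\rho_{f_1}-\Delta\phi_1=N_2$. ∎

*Proof of the Corollary.* Take $M>\max_j\|N_j\|_p$, $k_*=C_0\sqrt M$ and $\Phi_j=GN_j$. Let $O$ be the union of the sets
$$\big(B(x_0,c_0/|p_0|)\times B(p_0,c_0/|p_0|)\big)\cap\Gamma_-\cap\{|v|>k_*\}$$
over all $(x_0,p_0)$ covered by the hypothesis. Then $\mathbf 1_O(x,k\theta)\to1$ a.e. on $\partial_-$.

Let $\psi\ge0$ be Lipschitz, with compact support in one of these sets. For small $t>0$, $t\psi$ is a beam. By Proposition 3, the corresponding solutions satisfy $\phi_j^t\to\Phi_j$ in $C^1$ as $t\to0$, and $f_j^t/t=T_{\phi_j^t}\psi$. By Lemma 2, $T_{\Phi_1}\psi$ and $T_{\Phi_2}\psi$ have equal outflow.

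Linearity, partitions of unity and weak-\* continuity extend this to every bounded $\psi$ vanishing outside $O$. Take $\psi=\mathbf 1_O\,(2+u\cdot v/|v|)$ and apply Proposition 4 with $\mathcal G=\mathcal L$. As above, $\Phi_1=\Phi_2$, so $N_1=N_2$. ∎

## 4. One component determines the scattering relation

In Sections 4–6, $\Omega$ is as in Theorem B. Fix a smooth function $r$ with $r<0$ in $\Omega$, with $r=0$ and $\nabla r\neq0$ on $\partial\Omega$, and with $D^2r$ positive definite on $\overline\Omega$.

The sets $\partial_\pm$ are compact smooth manifolds. Their common boundary is the glancing set $\{\theta\cdot\nu=0\}$. The form $\omega=\sum_i d\theta_i\wedge dx_i$ is smooth on $\partial\Omega\times\mathbb S$ and symplectic off the glancing set. The measure $\mu$ is a constant multiple of $|\omega^{d-1}|$.

The next lemma is a quantitative use of Noether's principle. The function $u\cdot\theta$ generates translation of lines in direction $u$, so a symplectic map preserving it commutes with these translations. Almost every line can be translated until it grazes $\Omega$, and there the map is known.

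**Lemma 5.** Let $S_j=(x_j,\theta_j):\partial_+\to\partial_-$, $j=1,2$, be bi-Lipschitz bijections with constant $L$. Suppose that they are smooth in the interior, preserve $\omega$, and fix the glancing set pointwise. Put
$$\epsilon=\int_{\partial_+}|u\cdot(\theta_1-\theta_2)|\,dA\,d\theta .$$
Then
$$
\int_{\partial_+}|S_1-S_2|\,d\mu\le C(\Omega,L)\,\epsilon^{1/5}.
$$

*Proof.* **Step 1: Poisson brackets.** The map $(x,\theta)\mapsto(y,\theta)$, $y=P_\theta x$, identifies the interior of $\partial_-$ with the set of lines meeting $\Omega$. Since $\theta\cdot dx=\theta\cdot dy+d(\theta\cdot x)$, we have $\omega=\sum_i d\theta_i\wedge dy_i$. The vector field $D=(P_\theta u)\cdot\nabla_y$ satisfies $\iota_D\omega=-d(u\cdot\theta)$. We choose the sign of the Poisson bracket so that $\{g,u\cdot\theta\}=Dg$.

The form $\{a,c\}\,d\mu$ is a constant multiple of $da\wedge dc\wedge\omega^{d-2}$. Let $a,b,c$ be Lipschitz on $\partial_-$, with $b=0$ on the glancing set. Stokes' theorem for $bc\,da\wedge\omega^{d-2}$ gives
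$$
\Big|\int b\{a,c\}\,d\mu\Big|=\Big|\int c\{b,a\}\,d\mu\Big|\le C\operatorname{Lip}(a)\operatorname{Lip}(b)\int|c|\,dA\,d\theta. \tag{7}
$$
Similarly, $\int Db\,d\mu=0$. All Lipschitz constants here refer to the variables $(x,\theta)$.

**Step 2: a transport equation.** Let $h=S_2\circ S_1^{-1}$, and write $\tilde g=g\circ h$. Put $e=u\cdot(\tilde\theta-\theta)$. Since $S_1$ is bi-Lipschitz, $\int_{\partial_-}|e|\,dA\,d\theta\le C\epsilon$.

Let $g$ be a component of $\theta$ or of $y$, and let $w=\tilde g-g$. This function is Lipschitz and vanishes on the glancing set. Since $h$ is symplectic, $\{\tilde g,\,u\cdot\theta+e\}=\widetilde{Dg}$. Therefore
$$
Dw=\widetilde{Dg}-Dg-\{\tilde g,e\}. \tag{8}
$$

Let $m=|P_\theta u|$. Then $m^2$ is smooth, and
$$D(m^2)=0,\qquad D(u\cdot y)=m^2,\qquad |u\cdot y|\le Rm.$$
For $i\in\{0,1\}$, multiply (8) by $m^{2i}(u\cdot y)w$ and integrate. Integration by parts on the left, and (7) on the right, give
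$$
\tfrac12\int m^{2i+2}w^2\,d\mu\le C\epsilon+R\int m^{2i+1}|w|\,\big|\widetilde{Dg}-Dg\big|\,d\mu. \tag{9}
$$

If $g$ is a component of $\theta$, then $Dg=0$. The case $i=0$ gives
$$\int m^2|\tilde\theta-\theta|^2\,d\mu\le C\epsilon.$$
If $g$ is a component of $y$, then $Dg$ is a component of $P_\theta u$, so $|\widetilde{Dg}-Dg|\le2|\tilde\theta-\theta|$. For $i=1$, the last term of (9) is then at most $C\epsilon^{1/2}\|m^2w\|_{L^2(\mu)}$, and it can be absorbed. With $\delta=|\tilde\theta-\theta|+|\tilde y-y|$, we obtain
$$
\int m^4\delta^2\,d\mu\le C\epsilon. \tag{10}
$$

**Step 3: entry points.** For some bounded real $t$ we have $\tilde x-x=t\theta+O(\delta)=t\tilde\theta+O(\delta)$. Uniform convexity of $r$ gives
$$
c|\tilde x-x|^2\le-\nabla r(x)\cdot(\tilde x-x),\qquad c|\tilde x-x|^2\le\nabla r(\tilde x)\cdot(\tilde x-x).
$$
Also $\nabla r(x)\cdot\theta\le0$ and $\nabla r(\tilde x)\cdot\tilde\theta\le0$. Use the first inequality if $t\le0$, and the second if $t\ge0$. Either way, $|\tilde x-x|^2\le C\delta$. Hence $|h-\mathrm{id}|\le C\delta^{1/2}$.

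Finally, $\mu\{m\le\lambda\}\le C\lambda$ for all $\lambda>0$. By (10) and Hölder's inequality,
$$
\int\delta^{1/2}\,d\mu\le C\lambda+C\epsilon^{1/4}\Big(\int_{m>\lambda}m^{-4/3}\,d\mu\Big)^{3/4}\le C\lambda+C(\epsilon/\lambda)^{1/4}.
$$
Take $\lambda=\epsilon^{1/5}$, or let $\lambda\to0$ if $\epsilon=0$. Since $S_1$ preserves $\mu$, the lemma follows. ∎

*Proof of Theorem C.* For a nontrapping metric with strictly convex boundary, the map $S_j$ from exit data to entry data is a diffeomorphism up to the glancing set, which it fixes [PSU, §3.3].

Normalize the metric to $(1+2\phi_j/k^2)\,dx^2$, which is Euclidean at the boundary. By the first variation formula, the differential of the length of the geodesic is $\theta\cdot dx-S_j^*(\theta\cdot dx)$. Hence $S_j^*\omega=\omega$.

The outflow is $\Psi(k,u\cdot\theta_j)$. So $\epsilon=0$ in Lemma 5, and $S_1=S_2$. ∎

## 5. Rays in a weak potential

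In this section, constants depend only on $\Omega$, and $\eta=\eta(\Omega)>0$ is sufficiently small. Let $q\in C^1(\overline\Omega)$ vanish on $\partial\Omega$, with $\|\Delta q\|_\infty\le\eta$.

The Green function satisfies $|\nabla_x^iG(x,y)|\le C|x-y|^{2-d-i}$ for $i=1,2$ [K]. Integrating these bounds, and splitting the integral at $|y-x|=2|x-x'|$ for the second estimate below, gives
$$
\|q\|_{C^1}\le C\eta,\qquad |\nabla q(x)-\nabla q(x')|\le C\eta\,|x-x'|\Big(1+\log^+\frac1{|x-x'|}\Big). \tag{11}
$$

Put $n=\sqrt{1+2q}\in[\frac12,2]$. A *ray* is a solution of $\gamma''=\nabla q(\gamma)$ with $|\gamma'|=n(\gamma)$. By (11) and Osgood's criterion, a ray is determined by its initial data. For small $\eta$,
$$
(r\circ\gamma)''=D^2r(\gamma',\gamma')+\nabla r\cdot\nabla q\ge c>0. \tag{12}
$$
So every ray spends time at most $C$ in $\overline\Omega$. For $(x,\theta)\in\overline\Omega\times\mathbb S$, let $S_q(x,\theta)=(x_q,\theta_q)\in\partial_-$ be the entry data of the ray through $x$ with direction $\theta$.

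**Lemma 6.** For two such potentials $q,\tilde q$ and for $z,\tilde z\in\overline\Omega\times\mathbb S$,
$$
|S_q(z)-S_{\tilde q}(\tilde z)|\le C\delta^{1/4},\qquad \delta=|z-\tilde z|+\|q-\tilde q\|_{C^1}.
$$

*Proof.* We may assume that $\delta>0$ is small. Reverse time, and suppose that the two rays leave at times $\tau\le\tilde\tau$.

On $[0,\tau]$ put $Z=\delta+|\gamma-\tilde\gamma|+|\gamma'-\tilde\gamma'|$. By (11), $Z'\le CZ+C\eta Z\log^+(1/Z)$. Thus $l=\log^+(1/Z)$ satisfies $l'\ge-C-C\eta l$. For small $\eta$ this gives $l(t)\ge\frac12l(0)-C$, so $Z\le C\delta^{1/2}$.

At time $\tau$ we have $r\circ\gamma=0$ and $(r\circ\gamma)'\ge0$. Hence both $r\circ\tilde\gamma$ and its derivative are at least $-C\delta^{1/2}$ at that time. By (12), $\tilde\tau-\tau\le C\delta^{1/4}$. Velocities and accelerations are bounded, so the claim follows. ∎

**Lemma 7.** Suppose in addition that $q$ is smooth and $\|\Delta q\|_*\le\eta$. Then $S_q|_{\partial_+}$ satisfies the hypotheses of Lemma 5, with $L=L(\Omega)$. Every ray minimizes $\int n\,ds$ among curves in $\overline\Omega$ with the same endpoints.

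*Proof.* We first show that along every ray
$$
A(t):=\int_0^tD^2q(\gamma(t'))\,dt'=O(\eta). \tag{13}
$$
For $d\ge3$ this is immediate. For $d=2$, put $e=\gamma'/n$ and $E=\nabla q(\gamma)$, so that $(D^2q)e=E'/n$. Comparing entries in the orthonormal basis $e,e^\perp$ gives
$$
D^2q=n^{-1}\big(E'\otimes e+e\otimes E'-(e\cdot E')I\big)+(\Delta q)\,e^\perp\otimes e^\perp .
$$
Here $E=O(\eta)$, and the time derivatives of $e$ and $n^{-1}$ are bounded. Integration by parts proves (13).

A variation $J$ of rays satisfies $J''=A'J$. Hence
$$J'(t)=J'(0)+A(t)J(t)-\int_0^tAJ'.$$
Put $J_0=|J(0)|+|J'(0)|$. For small $\eta$, (13) gives
$$
\sup|J'-J'(0)|\le C\eta J_0,\qquad \sup\,(|J|+|J'|)\le CJ_0. \tag{14}
$$

Consider rays entering at time $0$ and leaving at time $\tau>0$. The variation of $\tau$ is
$$-\frac{\nabla r(\gamma(\tau))\cdot J(\tau)}{(r\circ\gamma)'(\tau)}.$$
By (12), the denominator is at least $c\tau/2$. The function $\nabla r(\gamma)\cdot J$ vanishes at time $0$ and has derivative $O(J_0)$, so the numerator is $O(\tau J_0)$. Therefore the map from entry to exit data has a uniformly bounded differential. Time reversal gives the same bound for its inverse. By Lemma 6, both maps extend continuously by the identity to the glancing set. So they are uniformly Lipschitz.

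By Maupertuis' principle, rays are reparametrized geodesics of $n^2dx^2$. Thus $\omega$ is preserved, as in the proof of Theorem C. By (12), this metric is nontrapping and has strictly convex boundary.

A conjugate point would give a variation with $J(0)=0$, with $0\ne J'(0)\perp\gamma'(0)$, and with $J(t)\in\mathbb R\gamma'(t)$ for some $t>0$. This is impossible for small $\eta$, because
$$J(t)=t\big(J'(0)+O(\eta|J'(0)|)\big),\qquad \gamma'(t)=\gamma'(0)+O(\eta).$$
So the metric is simple. Geodesics of a simple metric minimize length [PSU, §3.8]. ∎

The length comparison in the next proof follows Croke's proof of conformal boundary rigidity [C].

**Proposition 8.** After decreasing $\eta$, any two potentials vanishing on $\partial\Omega$ with $\|\Delta q_j\|_*\le\eta$ satisfy
$$
\|q_1-q_2\|_{L^2}^2\le C\Big(\int_{\partial_+}|u\cdot(\theta_{q_1}-\theta_{q_2})|\,dA\,d\theta\Big)^{1/5}.
$$

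*Proof.* First let the $q_j$ be smooth. Let $\gamma_j$ be the ray for $q_j$ with exit data $(x,\theta)\in\partial_+$, and let $x_j$ be its entry point. Compare $\gamma_1$ with the segment $[x_1,x_2]$ followed by $\gamma_2$, and vice versa. Lemma 7 gives
$$
\int_{\gamma_1}n_1\,ds\le\int_{\gamma_2}n_1\,ds+2|x_1-x_2|,\qquad
\int_{\gamma_2}n_2\,ds\le\int_{\gamma_1}n_2\,ds+2|x_1-x_2| .
$$
Santaló's formula for $n_j^2dx^2$ reads
$$\int_{\partial_+}\int_{\gamma_j}F\,ds\,d\mu=|\mathbb S|\int_\Omega F\,n_j^{d-1}\,dx .$$
Add the two inequalities and integrate over $\partial_+$. This gives
$$
|\mathbb S|\int_\Omega(n_1-n_2)(n_1^{d-1}-n_2^{d-1})\,dx\le4\int_{\partial_+}|x_1-x_2|\,d\mu .
$$
The left side is at least $c\|q_1-q_2\|_{L^2}^2$, and Lemma 5 bounds the right side.

A general $q_j$ is a $C^1$ limit of smooth potentials $q$ that vanish on $\partial\Omega$ and satisfy $\|\Delta q\|_*\le C\eta$. For $d=2$, mollify $-\Delta q_j$ and apply $G$. For $d\ge3$, localize, flatten the boundary, reflect oddly, and mollify with a radial kernel. Odd reflection preserves $C^{1,1}$ because the boundary value is zero. Lemma 6 allows passage to the limit. ∎

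## 6. Proof of Theorem B

For large $C_\Omega$, Proposition 3 with $p=2d$ gives existence. It also shows that every minimal solution satisfies $f=T_\phi\psi_0$ and $\|\Delta\phi\|_\infty\le CM$. Increasing $C_\Omega$, we may therefore apply Lemma 6 to $q=\phi/k'^2$ for every $k'\ge C_\Omega\sqrt M$.

We claim that
$$
f(x,v)=\Psi\big(\kappa,\;u\cdot\theta_{\phi/\kappa^2}(x,v/|v|)\big)\quad\text{if }\kappa\ge C_\Omega\sqrt M,\qquad f(x,v)=0\quad\text{otherwise}. \tag{15}
$$
For smooth $\phi$ this is the method of characteristics. In general, approximate $\phi$ in $C^1$ by mollifying $-\Delta\phi$ and applying $G$. The left sides converge by Lemma 2, and the right sides by Lemma 6. This proves (15). Lemma 6 then shows that $f$ is continuous.

By (3) and (15),
$$
\rho_f(x)=\int_{C_\Omega\sqrt M}^\infty\int_{\mathbb S}\Psi\big(k',u\cdot\theta_{\phi/k'^2}(x,\theta)\big)\,n_{k'}(x)^{d-2}\,k'^{\,d-1}\,d\theta\,dk' .
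$$
Lemma 6 and the integral bound on $\psi^*$ now give
$$
\|\rho_f\|_{C^{1/4}(\overline\Omega)}\le C(\Omega)M,\qquad
\|\rho_{f_1}-\rho_{f_2}\|_\infty\le C(\Omega,M)\|\phi_1-\phi_2\|_{C^1}^{1/4}. \tag{16}
$$
Schauder's estimate for $G\rho_f$ yields $\|\Delta\phi\|_*\le C(\Omega)M$. This constant does not grow when $C_\Omega$ is increased. We can thus fix $C_\Omega$ so that Proposition 8 applies to $q_j=\phi_j/k^2$.

On $\partial_+$, (15) gives
$$|f_1-f_2|(x,k\theta)\ge c_1|u\cdot(\theta_{q_1}-\theta_{q_2})|.$$
Hence Proposition 8 gives $\|\phi_1-\phi_2\|_{L^2}\le C\varepsilon^{1/10}$.

By (11), the $\phi_j$ are bounded in $C^{1,1/2}$. Mollification in interior cones gives, for $0<t\le1$,
$$
\|\phi_1-\phi_2\|_{C^1}\le C\big(t^{1/2}+t^{-1-d/2}\|\phi_1-\phi_2\|_{L^2}\big).
$$
Optimizing in $t$ yields $\|\phi_1-\phi_2\|_{C^1}\le C\varepsilon^{1/(10(d+3))}$. Now
$$N_1-N_2=-\Delta(\phi_1-\phi_2)+\rho_{f_1}-\rho_{f_2}.$$
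So (16) and the a priori bounds give $\|N_1-N_2\|_{H^{-1}}\le C\varepsilon^\alpha$.

For Lipschitz profiles, the same mollification gives
$$\|N_1-N_2\|_\infty\le C\big(t+t^{-1-d/2}\|N_1-N_2\|_{H^{-1}}\big).$$
Optimizing in $t$ proves the last estimate. ∎

## 7. Sharpness and limitations

**Isotropic inflows give no information.** In the setting of Proposition 3, let $\psi=\psi^*(|v|)$. Then $f=\psi^*(\kappa)$, and the outflow is $\psi^*(|v|)$ for every admissible $N$.

**Minimality cannot be dropped.** Let $(f,\phi)$ be a solution with $\phi$ bounded, and positive on a set of positive measure. The function $\mathbf 1_{\{H<0\}}$ is invariant and has zero trace. Adding it to $f$, and its density to $N$, changes neither $\phi$ nor the boundary data.

**Speeds of order $\sqrt M$ are necessary.** Let $0\le\psi\le\psi^*(|v|)$ be a bounded inflow supported in $|v|\le k_1$. Choose $0\le\beta\in C_c^\infty(\Omega)$ with $\beta=1$ on a ball $B$, and a nonzero $0\le\tilde\beta\in C_c^\infty(B)$. Put
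$$\phi_1=-k_1^2\beta,\qquad \phi_2=-k_1^2(\beta+\tilde\beta).$$
By conservation of energy, no injected particle reaches $B$. So the two Vlasov equations have the same minimal solution $f$. The profiles $N_j=\rho_f-\Delta\phi_j$ are different, produce the same outflow, and by (3) satisfy
$$\|N_j\|_\infty\le\int\psi^*(|v|)\,dv+C(\Omega)k_1^2.$$
Thus an inflow with $\int\psi^*(|v|)\,dv\le M/2$ and speeds below $c(\Omega)\sqrt M$ cannot determine all profiles with $\|N\|_\infty\le M$. This shows that the threshold in Theorem B has optimal order for $d=2$. It also shows that Theorem A needs an inflow with unbounded speeds.

**What is not proved.** Theorem A applies to all solutions, but we prove existence of minimal solutions only under the hypotheses of Proposition 3. These cover $N\in L^p$, $p>d$, and a drifting Maxwellian with its slow particles removed. For $d\ge3$, we do not know whether Theorem B holds with only a bound on $\|N\|_\infty$. The Hölder exponents are not claimed to be optimal.
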